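# Phase separation and damage in thermoviscoelasticity: Fourier's law, arbitrary gradient exponent, and conservation of energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinemann, Kraus, Rocca and Rossi constructed entropic solutions of a system coupling phase separation, damage, viscoelasticity and heat conduction. They need a gradient exponent $p>d$ and a heat conductivity growing like $\theta^\kappa$ with $\kappa>1$, and they obtain only energy inequalities. We prove existence for every $p>1$ and $\kappa>1-2/d$. Under their other hypotheses, our solutions conserve energy and solve the heat equation itself. If the stiffness depends only on the damage, and monotonically, we reach Fourier's law $\kappa=0$. The key lemma also removes the defect measure from Winkler's existence theorem for classical three-dimensional thermoviscoelasticity.

## 1. The problem and what was known

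Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Put $Q=\Omega\times(0,T)$ and $\Gamma=\partial\Omega\times(0,T)$, and let $1<p<\infty$ and $\rho>0$. The system of [1] is

$$c_t=\operatorname{div}(m\nabla\mu),\qquad \mu=-\Delta_pc+\eta+\gamma'(c)+W_c-\theta+c_t,\qquad\eta\in\beta(c),\tag{1}$$
$$z_t+\partial I_{(-\infty,0]}(z_t)-\Delta_pz+\partial I_{[0,\infty)}(z)+\sigma'(z)+W_z\ni\theta,\tag{2}$$
$$u_{tt}-\operatorname{div}S=f,\qquad S=a\mathbb Ve_t+W_e-\rho\theta\,\mathrm{Id},\tag{3}$$
$$\theta_t-\operatorname{div}(K(\theta)\nabla\theta)=D-\theta H+g.\tag{4}$$

Here $e=\nabla^su$ is the symmetric gradient, $m,a,b$ are functions of $(c,z)$, and
$$W=\tfrac12b\,\mathbb C(e-e^*(c)):(e-e^*(c)),\qquad H=c_t+z_t+\rho\operatorname{div}u_t,$$
$$D=c_t^2+z_t^2+a\mathbb Ve_t:e_t+m|\nabla\mu|^2 .$$
On $\Gamma$ we impose $u=u_D$, $K\partial_n\theta=h$, and no-flux conditions for $c,\mu,z$. The initial values of $c,z,\theta,u,u_t$ are $c^0,z^0,\theta^0,u^0,v^0$.

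**Previous results.**

* The main theorem of [1] gives *entropic solutions*, in which (2) and (4) are replaced by inequalities. It assumes $p>d$, $K\simeq1+\theta^\kappa$ with $\kappa>1$, a $C^2$ domain, proportional $C^1$ tensors $\mathbb V,\mathbb C$, and $u^0\in H^2$, $v^0\in H^1$. The authors remark that they cannot turn their energy inequalities into equalities. To my knowledge this is still the best result for the full system.
* Without $c$, Rocca and Rossi [2] treat $\kappa>1$, including $p=2$ in a weaker formulation. Lasarzik, Rocca and Rossi [3] treat the isothermal case with $p=2$, again with an energy inequality. Rossi [4] obtains an energy balance for a regularised related model.
* Without $c$ and $z$, Roubíček [5] needs a growing heat capacity or a superlinear viscosity. Winkler [6] (see also [7]) reached constant heat capacity and Fourier's law. For $d\ge3$, however, his momentum equation contains a defect measure in addition to $\theta$. He removes it only when the heat capacity tends to infinity.

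## 2. Results

We write $\int=\int_\Omega$, $\iint=\int_Q$ and $L^r(X)=L^r(0,T;X)$. Truncation at $\pm L$ is denoted by $T_L$. We always assume:

**(H1)** $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$. The functions $\gamma,\sigma,b,e^*$ are $C^1$, and $m,a$ are continuous. Moreover $\hat\beta+\gamma$ is bounded below, $m\ge m_0>0$, $0<a_0\le a\le a_1$ and $0\le b\le b_1$.

**(H2)** If $p\le d$, then $m,\gamma,\gamma',b_c,b_z,(e^*)'$ are bounded for $c\in\operatorname{dom}\hat\beta$ and $z\in[0,1]$. If $p<2$, so is $e^*$.

**(H3)** $\mathbb C,\mathbb V\in L^\infty(\Omega)$ have the usual symmetries and are uniformly positive definite on symmetric matrices.

**(H4)** $K$ is continuous and $k_0(1+\theta^\kappa)\le K(\theta)\le k_1(1+\theta^\kappa)$, with $k_0>0$ and $\kappa\ge0$.

**(H5)** The data satisfy:

* $f\in L^2(Q)$, $0\le g\in L^1(Q)$, $0\le h\in L^1(\Gamma)$, $u_D\in W^{1,\infty}(W^{1,\infty})\cap H^2(L^2)$;
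* $c^0\in W^{1,p}\cap L^2$, $\hat\beta(c^0)\in L^1$, and the mean $\bar c$ of $c^0$ is interior to $\operatorname{dom}\hat\beta$;
* $z^0\in W^{1,p}$, $0\le z^0\le1$, $\theta^0\in L^1$, $\theta^0\ge\theta_*>0$, $u^0-u_D(0)\in H_0^1$, $v^0\in L^2$.

(H2) is automatic for logarithmic and obstacle potentials. It also allows the quartic double well $\hat\beta=((c^2-1)^+)^2$, $\gamma=((1-c^2)^+)^2$. Two further conditions are used only where stated:

**(M)** $b=b(z)$ is independent of $c$ and nondecreasing. It may vanish.

**(R)** $\partial\Omega$ is $C^2$, $\mathbb V$ is Lipschitz in $x$, and $a$ is Lipschitz in $(c,z)$.

The hypotheses of [1] imply (H1)–(H5) and (R).

Put $w=u-u_D$, $F=f-\ddot u_D$, $y^0=v^0-\dot u_D(0)$ and $\ell=\log\theta$. The mechanical energy and the external power are
$$\mathcal M=\int\tfrac12|w_t|^2+\tfrac1p|\nabla c|^p+\tfrac1p|\nabla z|^p+\hat\beta(c)+\gamma(c)+\sigma(z)+W,\qquad \mathcal P=\int F\cdot w_t+S:\nabla^s\dot u_D .$$
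Let $LD_0$ be the completion of $C_c^\infty(\Omega)^d$ under $\|w\|_1+\|\nabla^sw\|_1$.

**Definition.** An *entropic solution* has the regularity
$$c,z\in L^\infty(W^{1,p})\cap W^{1,1}(L^1),\quad \mu\in L^1(W^{1,1}),\quad w\in W^{1,\infty}(L^2)\cap W^{1,1}(LD_0),$$
$$\theta\in L^\infty(L^1),\quad \operatorname{ess\,inf}\theta>0,\quad \ell\in L^2(H^1),$$
$$\eta,\ \ W_c,\ \ 1_{\{z>0\}}W_z,\ \ D/\theta,\ \ K(\theta)(1+|\nabla\ell|^2)\in L^1(Q),$$
and satisfies the following.

(i) $c,z,u$ take their initial values and $\eta\in\beta(c)$ a.e. Equations (1) hold weakly with test functions in $C^1(\overline Q)$. Equation (3), with $w_t(0)=y^0$, holds weakly with test functions in $C_c^1(\Omega\times[0,T))$.

(ii) $0\le z\le1$ and $z_t\le0$. With $G=1_{\{z>0\}}(z_t+\sigma'(z)+W_z-\theta)$,
$$\iint|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta+G\zeta\le0\qquad\text{for all }0\le\zeta\in C^1(\overline Q).\tag{5}$$

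(iii) For all $0\le\varphi\in C^1(\overline Q)$ with $\varphi(T)=0$,
$$\iint\big(H\varphi-\ell\varphi_t+K\nabla\ell\cdot\nabla\varphi\big)-\int\varphi(0)\log\theta^0\ \ge\ \iint\Big(K|\nabla\ell|^2+\frac{D+g}\theta\Big)\varphi+\int_\Gamma\frac{h\varphi}\theta.\tag{6}$$

(iv) For a.e. $t$,
$$\mathcal M(t)+\int\theta(t)\le\mathcal M(0)+\int\theta^0+\int_0^t\Big(\mathcal P+\int g+\int_{\partial\Omega}h\Big).\tag{7}$$

Inequality (5) is the one-sided inequality of [1], with multiplier $\xi=-1_{\{z=0\}}(\sigma'+W_z-\theta)^+$. Inequality (7) is their total energy inequality from time $0$, with the boundary power written as a volume integral. Their separate damage energy inequality need not make sense at this regularity. As in [3] we omit it from the definition, and Theorem 2 recovers it as an equality.

For smooth functions, (i)–(iv) imply (1)–(4). Indeed, the residual in (5) times $z_t$ and the residual in (6) times $\theta$ are both nonnegative, and (7) forces both to vanish.

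**Theorem 1 (existence).** An entropic solution exists in each of the following cases.

* **(A)** $\kappa>1-2/d$.
* **(B)** $\kappa=0$, (M) holds, and one of the following holds:
  * (B1) $d=2$;
  * (B2) $d=3$, (R) holds, and either $p>2$ or $a$ is constant;
  * (B3) $d=3$, $p=2$, and $|\eta|^{r_0}\le C(1+\hat\beta(c))$ for some $r_0>1$ and all $\eta\in\beta(c)$.
* **(C)** $d=3<p$, $0<\kappa\le1/3$, and (M) and (R) hold.

In case (A), moreover, $D$ and $K\nabla\theta$ belong to $L^1(Q)$, $\theta\in L^2(Q)$, and $\theta^{(\kappa+\alpha)/2}\in L^2(H^1)$ for all $\alpha\in(0,1)$.

In particular, under (M) and the remaining hypotheses of [1], **every $\kappa\ge0$ is allowed**.

**Theorem 2 (conservation of energy).** In case (A), assume one of the following:

* (M) holds;
* (R) holds, $u^0\in W^{1,4}$, and either $p>d$ or $a$ is constant.

Then the solution constructed for Theorem 1 satisfies (7) with equality. It solves (4): for all $\varphi\in C^1(\overline Q)$ with $\varphi(T)=0$,
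$$\iint\big(K\nabla\theta\cdot\nabla\varphi-\theta\varphi_t\big)-\int\theta^0\varphi(0)=\iint(D-\theta H+g)\varphi+\int_\Gamma h\varphi.\tag{8}$$
Furthermore, for every $t\in[0,T]$,
$$\frac1p\int|\nabla z(t)|^p+\int_0^t\!\!\int\big(z_t+\sigma'(z)+W_z-\theta\big)z_t=\frac1p\int|\nabla z^0|^p.\tag{9}$$

The second alternative holds under the hypotheses of [1]. So Theorem 2 is new even for $p>d$ and $\kappa>1$, and needs no extra assumption there. For $\kappa>1$ we also have $\theta\in L^2(H^1)$, which is the input for the $H^2$ estimates on $u$ in [1]. We do not use those estimates.

**Theorem 3 (classical thermoviscoelasticity).** Let $d\ge2$ be arbitrary, $\partial\Omega\in C^2$, $\mathbb V$ Lipschitz and $K>0$ constant. For all data as in (H5), the system
$$u_{tt}=\operatorname{div}(\mathbb Ve_t+\mathbb Ce)-\rho\nabla\theta+f,\qquad \theta_t-K\Delta\theta=\mathbb Ve_t:e_t-\rho\theta\operatorname{div}u_t+g$$
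has an entropic solution, in the sense above with $c,\mu,z$ deleted. In particular, the momentum equation holds with no defect measure.

This removes the defect measure of [6] for constant heat capacity, isotropic thermal expansion and $\theta^0\ge\theta_*>0$.

**What is not proved.** The range $\kappa\le1-2/d$ remains open without (M). For $d=3$ and $p\le3$, only (B2) and (B3) are covered in that range. Conservation of energy is not claimed for $\kappa\le1-2/d$.

**Sources of the method.** The main new ingredient is Lemma 4, together with its application to the momentum equation. It is a direct, quantitative form of the principle that diffuse measures do not charge sets of small parabolic capacity; compare [8]. Obtaining an energy identity from a one-sided inequality is an idea from unilateral gradient flows [9]. Staggered schemes with difference quotients, and the use of an energy identity to identify the dissipation, follow Roubíček's work. The test function $\theta^{\alpha-1}$ comes from [10] and [1].

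## 3. The approximation scheme

Let $\hat\beta_n\uparrow\hat\beta$ be the Moreau–Yosida approximations, and let $\beta_n=\hat\beta_n'$.

**Reduction.** Let $I\ni0$ be a closed interval. Let $\mathcal R$ be smooth, with $0\le\mathcal R'\le1$, equal to the identity on $I$, and with values within distance $1$ of $I$. Replace $c$ by $\mathcal R(c)$ in $m,a,b,e^*,\gamma$.

If $p\le d$, take $I=\overline{\operatorname{dom}\hat\beta}$. This does not change the solutions.

If $p>d$, take $I=[-\Lambda,\Lambda]$ with $\Lambda>\|c^0\|_\infty$. We have $\hat\beta_n\ge\hat\beta_n\circ\mathcal R$, and minima over compact sets converge under increasing limits. Hence $\hat\beta_n+\gamma\circ\mathcal R\ge\inf(\hat\beta+\gamma)-1$ for large $n$. Estimate (19) below depends on the modified functions only through this bound and $a_0,a_1,b_1$. It therefore bounds $\|c\|_\infty$ independently of $\Lambda$, and the modification is inactive for large $\Lambda$.

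We may thus assume that the bounds in (H2) hold for all $c\in\mathbb R$, also when $p>d$. In particular, $e^*$ maps bounded sets of $W^{1,p}$ to bounded sets of $L^4$.

**Notation.** Let $\tau=T/n$, $M=\tau^{-1/2}$ and $\delta x^k=(x^k-x^{k-1})/\tau$, with $n$ large.

In case (A), let $V_n\subset C_c^\infty(\Omega)^d$ be increasing finite-dimensional spaces whose union is dense for the $C^1$ norm. In the other cases let $V_n=H_0^1(\Omega)^d$.

Start the scheme from $c^0,z^0$ and from approximate data chosen as follows:

* $w_n^0\in V_n$ with $w_n^0\to u^0-u_D(0)$ in $H^1$;
* $y_n^0\in V_n$ with $y_n^0\to y^0$ in $L^2$;
* $\theta_*\le\theta_n^0\in H^1$ with $\theta_n^0\to\theta^0$ in $L^1$, so slowly that $\tau\|\theta_n^0\|_{H^1}^2\to0$.

Let $F^k,g^k,h^k$ be the averages of $F,\min(g,n),\min(h,n)$ over the $k$-th time step, and let $u_D^k=u_D(k\tau)$. Put
$$\vartheta^k=\min(\theta^{k-1},M),\qquad m^k=m(c^{k-1},z^{k-1}),\qquad a^k=a(c^{k-1},z^{k-1}).$$

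**Step 1: concentration.** Let $A(s)$ be the difference quotient of $\gamma+W(\cdot,e^{k-1},z^{k-1})$ between $c^{k-1}$ and $s$, that is, the average of its derivative. Then
$$|A(s)|\le A_0+C|s-c^{k-1}|$$
with $A_0\in L^2(\Omega)$ and $C$ independent of $n,k$. Under (M) this holds because $W_c$ grows linearly. In case (A), $e^{k-1}$ is bounded and $e^*(c^{k-1})\in L^4$; use the average when $|s-c^{k-1}|\le1$ and the quotient otherwise.

Let $\|\cdot\|_*$ be the norm dual to $(\int m^k|\nabla\cdot|^2)^{1/2}$. Among $c\in W^{1,p}\cap L^2$ with mean $\bar c$, minimise
$$\int\Big[\tfrac1p|\nabla c|^p+\hat\beta_n(c)+\int_{c^{k-1}}^cA(s)\,ds-\vartheta^kc+\frac{(c-c^{k-1})^2}{2\tau}\Big]+\frac{\|c-c^{k-1}\|_*^2}{2\tau}.$$
For small $\tau$ the direct method gives a minimiser $c^k$. Write $A^k=A(c^k)$ and $\eta^k=\beta_n(c^k)$. The Euler–Lagrange equation provides $\mu^k\in H^1$ such that, weakly,
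$$\delta c^k=\operatorname{div}(m^k\nabla\mu^k),\qquad \mu^k=-\Delta_pc^k+\eta^k+A^k-\vartheta^k+\delta c^k.\tag{10}$$

**Step 2: damage.** Let $B(s)$ be the difference quotient of $\sigma+W(c^k,e^{k-1},\cdot)$ between $z^{k-1}$ and $s\in[0,1]$. It is dominated by an $L^1$ function. Minimise
$$\int\Big[\tfrac1p|\nabla z|^p+\int_{z^{k-1}}^zB(s)\,ds-\vartheta^kz+\frac{(z-z^{k-1})^2}{2\tau}\Big]$$
over $z\in W^{1,p}$ with $0\le z\le z^{k-1}$. With $B^k=B(z^k)$, the minimiser satisfies, for all admissible $\tilde z$,
$$\int|\nabla z^k|^{p-2}\nabla z^k\cdot\nabla(\tilde z-z^k)+(\delta z^k+B^k-\vartheta^k)(\tilde z-z^k)\ge0.\tag{11}$$

**Step 3: displacement.** Put $w^k=w^{k-1}+\tau y^k$, $e^k=\nabla^s(w^k+u_D^k)$ and
$$S^k=a^k\mathbb V\delta e^k+W_e(c^k,e^k,z^k)-\rho\vartheta^k\,\mathrm{Id}.$$
By Korn's inequality and the Lax–Milgram lemma there is $y^k\in V_n$ with
$$\int\delta y^k\cdot v+S^k:\nabla^sv=\int F^k\cdot v\qquad(v\in V_n).\tag{12}$$

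**Step 4: temperature.** Define $D^k,H^k$ like $D,H$, using $\delta$, $a^k$, $m^k$ and $\mu^k$. Let $R^k=D^k-\vartheta^kH^k$. There is a constant $C_0$ with
$$|\vartheta^kH^k|\le\tfrac12D^k+C_0(\vartheta^k)^2 .$$
Let $r^k=(R^k-N_k)^+$, with $N_k\ge0$ so large that $\|r^k\|_1\le\tau$. Then $R^k-r^k$ is bounded and at least $-C_0(\vartheta^k)^2$. Put $\tilde\theta^k=\theta^{k-1}+\tau(R^k-r^k)$ and solve
$$\int\frac{\theta^k-\tilde\theta^k}\tau\varphi+K(\theta^k)\nabla\theta^k\cdot\nabla\varphi=\int g^k\varphi+\int_{\partial\Omega}h^k\varphi\qquad(\varphi\in H^1).\tag{13}$$
To do so, extend $K$ evenly and let $\hat K$ be its primitive. In the unknown $\hat K(\theta^k)\in H^1$, (13) is the Euler–Lagrange equation of a coercive convex functional. Since $\hat K^{-1}$ is Lipschitz, $\theta^k\in H^1$.

For large $n$ we have $2\tau C_0M\le1$ and $M\ge\theta_*$. Then $s\mapsto s-\tau C_0\min(s,M)^2$ is nondecreasing on $[0,\infty)$. Let $\lambda_k=\theta_*(1-\tau C_0\theta_*)^k$. If $\theta^{k-1}\ge\lambda_{k-1}$, then $\tilde\theta^k\ge\lambda_k$, and testing (13) by $(\lambda_k-\theta^k)^+$ gives $\theta^k\ge\lambda_k$. Consequently
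$$\theta^k,\tilde\theta^k\ge\theta_*\exp(-2C_0\theta_*T),\qquad \tfrac12\theta^{k-1}\le\tilde\theta^k\le2(\theta^{k-1}+\tau D^k).\tag{14}$$

We write $x_n$ and $\underline x_n$ for the functions equal to $x^k$ and $x^{k-1}$ on the $k$-th time step, and $\hat x_n$ for the piecewise affine interpolant.

## 4. Estimates

**Energy.** Test (10) by $\mu^k$ and $\delta c^k$, take $\tilde z=z^{k-1}$ in (11), and take $v=y^k$ in (12). The difference quotients reproduce exactly the increments of $\gamma+W$ in $c$ and of $\sigma+W$ in $z$. The other terms are handled by convexity.

Define $\mathcal M^k$ using $y^k$ and $\hat\beta_n$, and let $\mathcal P^k=\int F^k\cdot y^k+S^k:\nabla^s\delta u_D^k$. We obtain
$$\delta\mathcal M^k+\int R^k\le\mathcal P^k.\tag{15}$$
Adding (13) with $\varphi=1$ gives
$$\delta\Big(\mathcal M^k+\int\theta^k\Big)\le\mathcal P^k+\int g^k+\int_{\partial\Omega}h^k.\tag{16}$$

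**Entropy.** Let $\ell^k=\log\theta^k$ and $K^k=K(\theta^k)$. By concavity,
$$\ell^k-\ell^{k-1}\ge\frac{\theta^k-\tilde\theta^k}{\theta^k}+\frac{\tilde\theta^k-\theta^{k-1}}{\tilde\theta^k}.$$
Testing (13) by $\varphi/\theta^k$, with $0\le\varphi\in H^1\cap L^\infty$, therefore gives
$$\int\delta\ell^k\varphi+K^k\nabla\ell^k\cdot\nabla\varphi\ge\int\Big(K^k|\nabla\ell^k|^2+\frac{g^k}{\theta^k}+\frac{D^k-\vartheta^kH^k-r^k}{\tilde\theta^k}\Big)\varphi+\int_{\partial\Omega}\frac{h^k\varphi}{\theta^k}.\tag{17}$$
In particular, by (14),
$$-\int\delta\ell^k\varphi\le\int K^k\nabla\ell^k\cdot\nabla\varphi+C\int(|H^k|+r^k)\varphi.\tag{18}$$

**The basic bound.** We have $|W_e|\le C\sqrt W$ and $\int\tilde\theta^k\le\int\theta^k$. Young's inequality thus yields
$$|\mathcal P^k|\le\int\frac{D^k}{4\tilde\theta^k}+\|F^k\|_2^2+C\int\big(1+|y^k|^2+W^k+\theta^k+\theta^{k-1}\big).$$
Also $R^k/\tilde\theta^k\ge D^k/(2\tilde\theta^k)-2C_0\theta^{k-1}$. Subtract (17) with $\varphi=1$ from (16), and use $\theta-\log\theta\ge\theta/2$. The discrete Gronwall lemma and conservation of mass give
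$$\max_k\Big(\|y^k\|_2+\|c^k\|_{W^{1,p}}+\|z^k\|_{W^{1,p}}+\int\big(\hat\beta_n(c^k)+W^k+\theta^k\big)\Big)+\iint\Big(K(\theta_n)|\nabla\ell_n|^2+\frac{D_n}{\tilde\theta_n}\Big)\le C.\tag{19}$$
This constant does not depend on $K$. By Cauchy–Schwarz and by (15), respectively,
$$\|\sqrt{D_n}\|_{L^2(L^1)}\le C,\qquad \iint D_n\le C+C\iint\vartheta_n^2\le CM.\tag{20}$$
Since $\tau M\to0$, both $\tau D_n$ and $\tilde\theta_n-\underline\theta_n$ tend to $0$ in $L^1(Q)$.

**Case (A).** Let $0<\alpha<1$ and $s=\kappa+\alpha$. Test (13) by the bounded function $(\theta^k)^{\alpha-1}$. Using the concavity of $\theta^\alpha$ and $R^k-r^k\ge-C_0(\vartheta^k)^2$, we find
$$\iint|\nabla\theta_n^{s/2}|^2\le C+C\iint\theta_n^2.$$
The Gagliardo–Nirenberg inequality and the $L^\infty(L^1)$ bound give
$$\iint\theta_n^{s+2/d}\le C+C\iint|\nabla\theta_n^{s/2}|^2.$$
For $\alpha$ near $1$ we have $s+2/d>2$, so Young's inequality closes the estimate. Together with (20),
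$$\iint\Big(\theta_n^{s+2/d}+|\nabla\theta_n^{s/2}|^2+D_n\Big)\le C.\tag{21}$$
The same bound for smaller $\alpha$ follows from (14). Moreover
$$|K(\theta_n)\nabla\theta_n|\le C\theta_n^{(\kappa+2-\alpha)/2}|\nabla\theta_n^{s/2}|,$$
and $\kappa+2-\alpha<s+2/d$ for $\alpha$ near $1$. So $K(\theta_n)\nabla\theta_n$ is bounded in $L^{1+\epsilon}(Q)$ for some $\epsilon>0$.

**Chemical potential.** In case (A), $e_n$ is bounded in $L^\infty(L^2)$, so $A_n$ is bounded in $L^\infty(L^1)$. Under (M), $A_n$ is bounded in $L^\infty(L^2)$ by (19).

Choose $\epsilon>0$ with $[\bar c-\epsilon,\bar c+\epsilon]$ interior to $\operatorname{dom}\hat\beta$. Then choose $L\ge\epsilon$ so large that the mean of $T_L(c^k-\bar c)$ has modulus at most $\epsilon/2$ for all $n,k$. Let $\varphi$ be $T_L(c^k-\bar c)$ minus its mean. Monotonicity of $\beta_n$ gives $\eta^k\varphi\ge\frac\epsilon2|\eta^k|-C$, while $|\int\mu^k\varphi|\le C\|\nabla\mu^k\|_1$. Testing the second equation in (10) by $\varphi$, and then by $1$, we obtain
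$$\|\eta_n\|_{L^2(L^1)}+\|\mu_n\|_{L^2(W^{1,1})}+\|\mu_n\|_{L^2(L^{3/2})}\le C.\tag{22}$$

**Pointwise convergence of the temperature.** In all cases $K(\theta_n)$ is equi-integrable, either by (21) or because $\kappa<1$. For $\|\varphi\|_{C^1}\le1$, apply (18) to $1\pm\varphi$:
$$\Big|\int\delta\ell^k\varphi\Big|\le\int\delta\ell^k+C\int\big(K^k|\nabla\ell^k|+|H^k|+r^k\big).$$
Summing over $k$ shows that $\ell_n$ has uniformly bounded variation in $C^1(\overline\Omega)^*$. It is also bounded in $L^2(H^1)\cap L^\infty(L^2)$. By the Aubin–Lions–Simon lemma [11], a subsequence converges to some $\ell$ in $L^2(Q)$, and hence in $L^2(\Gamma)$. The shifted functions $\underline\ell_n$ have the same limit. Along a further subsequence,
$$\theta_n,\ \tilde\theta_n,\ \vartheta_n\to\theta:=\exp\ell\quad\text{a.e. in }Q .$$

## 5. Heat does not concentrate

We now prove that $(\vartheta_n)$ is equi-integrable in cases (A) and (B).

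In case (A), (21) even gives $\vartheta_n\to\theta$ in $L^2(Q)$.

In case (B1), the times with $\|\underline\ell_n\|_{H^1}>\Lambda$ have measure at most $C\Lambda^{-2}$. At all other times, Trudinger's inequality gives $\|\vartheta_n\|_2\le C(\Lambda)$. Thus $\int_E\vartheta_n\le C\Lambda^{-2}+C(\Lambda)|E|^{1/2}$ for measurable $E\subset Q$.

For $d\ge3$ we use the following lemma, which holds in every dimension.

**Lemma 4.** Let $I\subset(0,T)$ be an interval and $2\le q<\infty$. Let $\ell,\psi\in W^{1,1}(I;H^1)$, $0\le\vartheta\in L^1(\Omega\times I)$ and $0\le N\in L^2(I)$ satisfy
$$\sup_I\big(\|\ell\|_2+\|\psi\|_2\big)+\int_I\big(\|\nabla\ell\|_2^2+\|\nabla\psi\|_2^2+N^2\big)\le C_1 .$$
Suppose that for a.e. $t$ and all $0\le\varphi\in H^1\cap L^\infty$,
$$-\int\ell_t\varphi\le N\big(\|\nabla\varphi\|_2+\|\varphi\|_\infty\big),\tag{23}$$
$$\int\vartheta\varphi\le\int\psi_t\varphi+N\big(\|\nabla\varphi\|_2+\|\varphi\|_q\big).\tag{24}$$
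Then for all $L\ge1$,
$$\int_{\{\ell\ge2L^2\}}\vartheta\,dx\,dt\le C(C_1,T,q)\,L^{-2/q}.$$

*Proof.* Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$X=\chi(\ell/L^2),\qquad J(s)=\int_{-\infty}^s\big(1-\chi(|r|/L)\big)\,dr\in[0,4L],\qquad P=1-(1-X)J'(\psi).$$
Then $X\le P\le1$. At each time, $P$ vanishes outside $\{\ell>L^2\}\cup\{|\psi|>L\}$, a set of measure at most $CL^{-2}$. Hence $\|P\|_q\le CL^{-2/q}$.

Put $\varphi=L^{-2}\chi'(\ell/L^2)J(\psi)$. The chain rule gives
$$\psi_tP=\partial_t\big[\psi-J(\psi)+J(0)+XJ(\psi)\big]-\ell_t\varphi .$$
We have $|\psi-J(\psi)+J(0)|\le(|\psi|-L)^+\le\psi^2/L$ and $0\le XJ(\psi)\le4\ell^2/L^3$. So the bracket has $L^1(\Omega)$ norm at most $C/L$ at every time. Furthermore,
$$0\le\varphi\le C/L,\qquad |\nabla P|+|\nabla\varphi|\le CL^{-1}\big(|\nabla\ell|+|\nabla\psi|\big).$$
Apply (24) to $P$ and (23) to $\varphi$, and integrate over $I$. This gives $\int_I\int\vartheta X\le C/L+CL^{-2/q}$. ∎

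We apply the lemma to $\hat\ell_n$ and $\vartheta_n$. Since $K$ is bounded in case (B), inequality (23) follows from (18)–(20). It remains to find $\psi$.

**Case (B3).** Take $\psi=\hat c_n$. The growth condition passes to the Yosida approximations: $|\beta_n|^{r_0}\le C(1+\hat\beta_n)$. Hence $\eta_n+A_n-\mu_n$ is bounded in $L^2(L^{q'})$, where $q=\max(3,r_0')$ and primes denote conjugate exponents. The second equation in (10) now gives (24).

**Case (B2).** We use the following regularity theorem for the Stokes system [12]. Let $\Omega$ be a bounded $C^2$ domain in any dimension, $1<q<\infty$ and $i\in\{0,1\}$. For $f_0\in W^{i-1,q}$ and $g_0\in W^{i,q}$ with mean zero, the problem
$$-\Delta U+\nabla\pi=f_0,\qquad\operatorname{div}U=g_0,\qquad U|_{\partial\Omega}=0,\qquad\int\pi=0$$
has a unique solution $(U,\pi)\in W^{i+1,q}\times W^{i,q}$, which depends boundedly on the data.

Let $\mathcal B\varphi$ be the velocity for the data $(0,\varphi-\bar\varphi)$, where $\bar\varphi$ is the mean. Let $\Pi y$ be the pressure for the data $(y,0)$. Then $\mathcal B:L^q\to W_0^{1,q}$, $\mathcal B:H^1\to H^2$ and $\Pi:L^2\to H^1$ are bounded. Testing each of these two Stokes problems by the velocity of the other gives
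$$\int y\cdot\mathcal B\varphi=-\int\varphi\,\Pi y.$$

Set $\psi^k=-\Pi y^k/\rho$. It is bounded in $H^1$ by (19). Taking $v=\mathcal B\varphi$ in (12), we get
$$\rho\int\vartheta^k\varphi=\rho\int\delta\psi^k\varphi+\rho\bar\varphi\int\vartheta^k+\int\big(a^k\mathbb V\nabla^s\delta u_D^k+W_e^k\big):\nabla^sv-\int F^k\cdot v-\int y^k\cdot\operatorname{div}\big(a^k\mathbb V\nabla^sv\big).$$
There is no boundary term because $y^k\in H_0^1$. Take $q=2p/(p-2)$ if $p>2$, and $q=2$ otherwise, in which case $a$ is constant. The last integral is at most
$$C\|y^k\|_2\big(\|v\|_{H^2}+\|\nabla a^k\|_p\|\nabla v\|_q\big)\le C\big(\|\nabla\varphi\|_2+\|\varphi\|_q\big)$$
in modulus. So (24) holds for $\hat\psi_n$, with $N=C(1+\|F_n\|_2)$.

**Conclusion for (B2) and (B3).** On the first half of the $k$-th time step, (14) gives $\hat\ell_n\ge\frac12\ell^{k-1}-C\ge\frac12\log\vartheta_n-C$. Since $\vartheta_n$ is constant in time on each step, Lemma 4 yields
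$$\int_{\{\log\vartheta_n\ge4L^2+2C\}}\vartheta_n\,dx\,dt\le C'L^{-2/q}.$$
This proves equi-integrability, up to the boundary.

## 6. Passage to the limit

**Proposition 5.** Assume (A) or (M). If $(\vartheta_n)$ is equi-integrable, a subsequence of the approximations converges to an entropic solution.

We repeatedly use a standard consequence of Egorov's theorem and convexity.

**(L)** Let $v_n\rightharpoonup v$ in $L^1$ and $\omega_n\to\omega$ a.e. If the $\omega_n$ are uniformly bounded, then $\omega_nv_n\rightharpoonup\omega v$ in $L^1$. If $\omega_n\ge0$, then $\iint\omega\,\mathsf q(v)\le\liminf\iint\omega_n\mathsf q(v_n)$ for every nonnegative quadratic form $\mathsf q$ with bounded coefficients.

*Proof.* **Compactness.** By Vitali's theorem, $\vartheta_n\to\theta$ in $L^1(Q)$. Let $\Theta_n=\vartheta_n+\tau D_n$, which is equi-integrable. By (14), $\min(\tilde\theta_n,M)\le2\Theta_n$. So (19) and (20) give $\iint D_n/\Theta_n\le C$, and
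$$\int_E\sqrt{D_n}\le C\Big(\int_E\Theta_n\Big)^{1/2}\qquad(E\subset Q).$$
Hence $\partial_t\hat c_n$, $\partial_t\hat z_n$, $\partial_t\hat e_n$ and $\nabla\mu_n$ are weakly compact in $L^1(Q)$. By (19), (20), (22) and [11], along a subsequence:

* $c_n,\underline c_n\to c$ and $z_n,\underline z_n\to z$ in $L^\infty(L^1)$, a.e., and weakly in $L^p(W^{1,p})$;
* $y_n,\hat y_n\rightharpoonup w_t$ in $L^2(Q)$, and $\mu_n\rightharpoonup\mu$ in $L^1(W^{1,1})$;
* $e_n,\underline e_n\rightharpoonup e$, $H_n\rightharpoonup H$ and $S_n\rightharpoonup S$ in $L^1(Q)$.

Thus (3), the first equation in (1), the initial conditions and the constraints on $z$ pass to the limit.

**Strong convergence of the strain in case (A).** Here $S_n$ and $\nabla^sy_n$ converge weakly in $L^2(Q)$. Since $w_t\in L^2(H_0^1)\cap H^1(H^{-1})$, equation (3) gives
$$\tfrac12\|w_t(t)\|_2^2+\int_0^t\!\!\int S:\nabla^sw_t=\tfrac12\|y^0\|_2^2+\int_0^t\!\!\int F\cdot w_t .$$
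Testing (12) by $y^k$ gives the discrete analogue with "$\le$", where the time integrals run to the next node. Replacing that node by $t$ costs $O(\tau)$ in $L^1(0,T)$.

Put $E_n=\nabla^s(y_n-w_t)$. Integrate both relations against $\exp(-\lambda t)$, subtract them, and use weak lower semicontinuity of the kinetic term. This gives
$$\limsup_n\int_0^T\exp(-\lambda t)\Big(\int_0^t\!\!\int(S_n-S):E_n\Big)dt\le0 .$$
By dominated convergence and $\vartheta_n\to\theta$ in $L^2(Q)$,
$$S_n-S=a_n\mathbb VE_n+b(c_n,z_n)\,\mathbb C\int_0^tE_n+o(1)\quad\text{in }L^2(Q).$$
Let $Y_n(t)=\int_0^t\|E_n\|_2^2$. The inner integral above is then at least $C^{-1}Y_n(t)-C\int_0^tY_n-o(1)$. Choosing $\lambda>C^2$ gives $\int_0^TY_n\to0$. Therefore $e_n,\underline e_n\to e$ in $L^2(Q)$, and
$$A_n\to\gamma'(c)+W_c,\qquad B_n\to\sigma'(z)+W_z\quad\text{in }L^1(Q).$$

Under (M) this step is not needed. There $A_n$ is affine in $\underline e_n$, so $A_n\rightharpoonup\gamma'(c)+W_c$ in $L^1(Q)$ by (L). Also $B_n$ is the sum of a bounded, a.e. convergent term and a nonnegative quadratic term to which (L) applies.

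**The subgradient.** Test the second equation in (10) by nondecreasing Lipschitz functions of $\eta^k$ approximating $\operatorname{sign}(\eta^k)1_{\{|\eta^k|>L\}}$. This gives
$$\int_{\{|\eta^k|>L\}}|\eta^k|\le\int_{\{|\eta^k|>L\}}|\mu^k+\vartheta^k-A^k-\delta c^k| .$$
The integrand on the right is equi-integrable on $Q$, and $|\{|\eta_n|>L\}|\le C/L$. So $\eta_n\rightharpoonup\eta$ in $L^1(Q)$ along a subsequence.

For $s\in\mathbb R$ we have $\hat\beta(s)\ge\hat\beta_n(c_n)+\eta_n(s-c_n)$, and $\liminf\hat\beta_n(c_n)\ge\hat\beta(c)$ a.e. Integrating over sets where $c$ is bounded and $c_n\to c$ uniformly, we conclude that $\eta\in\beta(c)$.

**The gradients.** Let $\chi:[0,1]\to[0,1]$ be $C^1$ and nondecreasing with $\chi(0)=0$, and let $0\le\zeta\in W^{1,p}\cap L^\infty$. For small $\epsilon$, the function $z^k-\epsilon\chi(z^k)\zeta$ is admissible in (11). Dropping the term $\chi'|\nabla z^k|^p\zeta\ge0$, we get
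$$\int\chi(z^k)\Big[|\nabla z^k|^{p-2}\nabla z^k\cdot\nabla\zeta+(\delta z^k+B^k-\vartheta^k)\zeta\Big]\le0.\tag{25}$$
Let $\chi\uparrow1_{(0,1]}$ and take $\zeta=\epsilon+T_\epsilon(z_n-z)$. The negative part of $B_n$ is bounded in $L^1(Q)$, so
$$\iint|\nabla z_n|^{p-2}\nabla z_n\cdot\nabla T_\epsilon(z_n-z)\le C\epsilon .$$

We now argue as in [13]. The nonnegative functions
$$\pi_n=\big(|\nabla z_n|^{p-2}\nabla z_n-|\nabla z|^{p-2}\nabla z\big)\cdot\nabla(z_n-z)$$
satisfy $\limsup\int_{\{|z_n-z|<\epsilon\}}\pi_n\le C\epsilon$ for every $\epsilon>0$. Hence $\pi_n\to0$ in measure, and $\nabla z_n\to\nabla z$ a.e. along a subsequence. Testing (10) by $T_\epsilon(c_n-c)$ gives the same conclusion for $c_n$.

The $p$-Laplacian fluxes therefore converge weakly in $L^{p'}(Q)$ to the correct limits, and (1) follows. For fixed $\chi$, inequality (25) passes to the limit, using (L) under (M). Letting $\chi\uparrow1_{(0,1]}$ gives (5). Under (M), the choice $\zeta=1$ also shows that $1_{\{z>0\}}W_z\in L^1(Q)$.

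**Entropy and energy.** We have $\sqrt{K(\theta_n)}\to\sqrt{K(\theta)}$ strongly in $L^2(Q)$. Hence $\sqrt{K(\theta_n)}\nabla\ell_n\rightharpoonup\sqrt{K(\theta)}\nabla\ell$ in $L^2(Q)$, and the flux in (17) converges weakly in $L^1(Q)$.

The ratio $\vartheta_n/\tilde\theta_n$ is bounded by $2$ and tends to $1$ a.e., and $r_n\to0$ in $L^1(Q)$. We treat the terms with $H_n$, $D_n$ and $|\nabla\ell_n|^2$ by (L), and those with $g_n,h_n$ by Fatou's lemma. This gives (6).

Finally, sum (16) and integrate against an arbitrary bounded nonnegative function of time. The left side is lower semicontinuous by (L), convexity and Fatou's lemma. The power converges because $S_n\rightharpoonup S$ in $L^1(Q)$, and $\limsup\mathcal M^0\le\mathcal M(0)$. This gives (7). ∎

Theorem 1 follows in cases (A) and (B). The additional regularity in case (A) comes from (21).

**Proof of Theorem 3.** Delete $c,\mu,z$ and Steps 1 and 2, and take $a=b=1$, $e^*=0$ and $V_n=H_0^1$. What remains of the proof of case (B2) does not use $d\le3$. ∎

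In the proof of (6), the logarithm can be replaced by any smooth, concave, nondecreasing function whose derivative has compact support. So the solution in Theorem 3 also satisfies the renormalised inequalities used in [6].

## 7. Case (C)

For $j\in\mathbb N$ let $K_j(\theta)=K(\min(\theta,j))$. Case (B2) gives a solution with conductivity $K_j$ and temperature $\theta_j$. It inherits the lower bound (14), the bounds (19) and the first bound in (20), all uniformly in $j$. In particular $c+z$ is uniformly bounded, since $p>3$. We claim that
$$\|K_j(\theta_j)\nabla\log\theta_j\|_{L^2(Q)}\le C.\tag{26}$$

Drop the index $j$ on the solution. Put $s=\ell+c+z$ and $Z=\min(\exp s,j)^\kappa$. Then $C^{-1}Z\le K_j(\theta)\le CZ$ and $Z\le C\theta$. By (6), in the weak sense including the boundary,
$$s_t-\operatorname{div}(K_j\nabla\ell-\rho w_t)+\rho\operatorname{div}\dot u_D\ge K_j|\nabla\ell|^2 .$$

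Mollify this inequality in time, writing $s^\epsilon$ for the mollified $s$, and test it by $\min(\exp s^\epsilon,j)^\kappa$. The first term becomes the time derivative of a nonnegative function of $s^\epsilon$ bounded by $\exp(\kappa s^\epsilon)/\kappa$. Its spatial integral is bounded by Jensen's inequality. For fixed $j$ the flux belongs to $L^2(Q)$, so we may let $\epsilon\to0$:
$$\iint ZK_j|\nabla\ell|^2\le C+\iint(K_j\nabla\ell-\rho w_t)\cdot\nabla Z,\qquad \nabla Z=\kappa Z\,1_{\{s<\log j\}}\nabla s.$$

Let $X=\iint Z^2|\nabla\ell|^2$ and $Y=\iint Z^2|\nabla(c+z)|^2$. Both are finite. Since $\kappa<1$ and $w_t$ is bounded in $L^2(Q)$, Young's inequality gives $X\le C(1+Y)$.

On the other hand, $q=2p/(p-2)<6$. By Hölder's inequality and the compact embedding $H^1\subset L^q$,
$$Y\le C\int_0^T\|Z\|_q^2\le\epsilon\iint|\nabla Z|^2+C_\epsilon\int_0^T\|Z\|_1^2\le2\epsilon(X+Y)+C'_\epsilon .$$
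Taking $\epsilon$ small gives $X\le C$, which is (26).

By (6) and (26), inequality (23) holds for $\ell_j=\log\theta_j$ in the sense of distributions in time, uniformly in $j$. Inequality (24) holds in the same sense for $\theta_j$ and $\psi=-\Pi w_t/\rho$, as the limit of its discrete version. Apply Lemma 4 to time mollifications and use Fatou's lemma:
$$\int_{\{\ell_j>2L^2\}}\theta_j\,dx\,dt\le CL^{-2/q}.$$
Thus $(\theta_j)$ is equi-integrable.

Choose $n_j\uparrow\infty$ so that the scheme with conductivity $K_j$ and $n_j$ steps satisfies $\|\vartheta_{n_j}-\theta_j\|_{L^1(Q)}\le1/j$. Then $(\vartheta_{n_j})$ is equi-integrable. The conductivity enters the last paragraph of Section 4 and Proposition 5 only through the bounds $k_0\le K_j\le k_1(1+\theta^\kappa)$ and the locally uniform convergence $K_j\to K$. Both therefore apply to this diagonal sequence. This completes the proof of Theorem 1. ∎

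## 8. Proof of Theorem 2

**Step 1: $W_c$ and the negative part of $W_z$ belong to $L^2(Q)$.** Under (M) this is immediate. Under the second alternative it suffices to show that $e\in L^\infty(L^4)$.

We use maximal regularity [14, Sections 7–8]. Let $\Omega$ be a bounded $C^2$ domain, let $\mathbb A\in C(\overline Q)$ be uniformly positive definite on all matrices, and let $1<r,q<\infty$. For $\Xi\in L^r(L^q)$, the system
$$v_t-\operatorname{div}(\mathbb A\nabla v)=\operatorname{div}\Xi,\qquad v(0)=0$$
has a unique weak solution $v\in L^r(W_0^{1,q})$. It satisfies $\|\nabla v\|_{L^r(0,t;L^q)}\le C\|\Xi\|_{L^r(0,t;L^q)}$ for $t\le T$.

This applies to the operator $\operatorname{div}(a\mathbb V\nabla^s\,\cdot\,)$. Its coefficient is continuous, because $a$ is constant or $c,z\in C(\overline Q)$. Adding a small multiple of the null Lagrangian $(\operatorname{tr}\xi)^2-\operatorname{tr}(\xi^2)$ makes the quadratic form positive definite without changing the operator.

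Let $y_*$ solve the Dirichlet heat equation with initial value $y^0$. Then $\|y_*(t)\|_{H^i}\le Ct^{-i/2}$ for $i=1,2$, so $\|\nabla y_*(t)\|_4\le Ct^{-7/8}$.

In (21) we can take $s>4/3$ if $d=3$, and $s>1$ if $d=2$. Sobolev's inequality then gives $\theta\in L^s(L^4)$. Also $F$ is the divergence of a field in $L^2(L^4)$. Hence, for $r>1$ close to $1$, the function $v=w_t-y_*\in L^2(H_0^1)$ solves
$$v_t-\operatorname{div}(a\mathbb V\nabla^sv)=\operatorname{div}\Big(b\,\mathbb C\int_0^t\nabla^sv+\Xi\Big),\qquad v(0)=0,$$
with some $\Xi\in L^r(L^4)$. By Picard iteration, this Volterra problem has a unique solution in $L^r(W_0^{1,q})$, both for $q=2$ and for $q=4$. Therefore $v\in L^r(W^{1,4})$ and $e\in L^\infty(L^4)$.

**Step 2: the heat equation with a defect.** By (21) and (L), along a subsequence $D_n$ converges weakly-$*$ to $D+\nu$, where $\nu\ge0$ is a measure on $\overline Q$. Moreover $\vartheta_nH_n\rightharpoonup\theta H$ and $\nabla\hat K(\theta_n)\rightharpoonup\nabla\hat K(\theta)$ in $L^1(Q)$. So (13) gives (8) with the additional term $\int\varphi\,d\nu$ on the right. In particular, for a.e. $t$,
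$$\int\theta(t)=\int\theta^0+\int_0^t\Big(\int(D-\theta H+g)+\int_{\partial\Omega}h\Big)+\nu(\overline\Omega\times[0,t]).\tag{27}$$

**Step 3: chain rule for $c$.** The functional $\Phi(c)=\int\frac1p|\nabla c|^p+\hat\beta(c)$ is convex and lower semicontinuous on $L^2$. By Step 1,
$$\mathcal F=\mu+\theta-c_t-\gamma'(c)-W_c\in L^2(Q).$$
For a.e. $t$, equation (1) can be tested by any function in $W^{1,p}\cap L^\infty$. For $\tilde c\in\operatorname{dom}\Phi$, convexity gives
$$\int\mathcal F\,T_L(\tilde c-c)\le\Phi\big(c+T_L(\tilde c-c)\big)-\Phi(c).$$
Letting $L\to\infty$ by dominated convergence shows that $\mathcal F\in\partial\Phi(c)$.

Since $c\in H^1(L^2)$ and $\mathcal F\in L^2(Q)$, the chain rule [15, Lemme 3.3] shows that $\Phi(c)$ is absolutely continuous on $[0,T]$, with derivative $\int\mathcal Fc_t$. The first equation in (1) gives $\int\mu c_t=-\int m|\nabla\mu|^2$.

**Step 4: a lower energy inequality for $z$.** Let $\Psi(t)=\frac1p\int|\nabla z(t)|^p$. This function is bounded and lower semicontinuous. For a.e. $s$, inequality (5) holds at time $s$ for all $0\le\zeta\in W^{1,p}\cap L^\infty$. By irreversibility, $\zeta=z(s)-z(t)$ is admissible for every $t>s$. Convexity therefore gives
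$$\Psi(t)-\Psi(s)\ge\int G(s)\big(z(s)-z(t)\big).\tag{28}$$

Take $t=s+\epsilon$, divide by $\epsilon$, and integrate over $s\in(0,t_1)$, where $t_1$ is a Lebesgue point of $\Psi$:
$$\frac1\epsilon\int_{t_1}^{t_1+\epsilon}\Psi-\frac1\epsilon\int_0^\epsilon\Psi\ \ge\ \int_0^{t_1}\!\!\int G(s)\,\frac{z(s)-z(s+\epsilon)}\epsilon .$$
The upper limit of the left side is at most $\Psi(t_1)-\Psi(0)$. The difference quotients are nonnegative and converge to $-z_t$ in $L^2$. The negative part of $G$ lies in $L^2(Q)$ by Step 1, and Fatou's lemma handles the positive part. Hence $Gz_t\in L^1(Q)$ and
$$\omega(t):=\Psi(t)-\Psi(0)+\int_0^t\!\!\int Gz_t\ge0\quad\text{for a.e. }t.$$
Since $z_t=0$ a.e. on $\{z=0\}$, we also have $W_zz_t\in L^1(Q)$.

**Step 5: both defects vanish.** For a.e. $x$, the map $t\mapsto(c,e,z)(x,t)$ is absolutely continuous. Thus
$$\partial_tW=W_cc_t+W_zz_t+W_e:e_t,$$
and each term is integrable on $Q$. Combine this with Steps 3 and 4 and the kinetic energy identity of Section 6. We obtain
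$$\mathcal M(t)=\mathcal M(0)+\int_0^t\Big(\mathcal P+\int(\theta H-D)\Big)+\omega(t).$$
Adding (27) and comparing with (7) gives
$$\omega(t)+\nu(\overline\Omega\times[0,t])\le0\quad\text{for a.e. }t.$$
Both terms are nonnegative, so both vanish. This proves (8), equality in (7), and (9) for a.e. $t$.

It remains to prove (9) for every $t>0$. Lower semicontinuity gives $\omega(t)\le0$. Let $G^-$ be the negative part of $G$. Since $1/(t-s)$ is not integrable near $t$, there are times $s\uparrow t$ at which (28) holds, $\omega(s)=0$, and $(t-s)\|G^-(s)\|_2^2\le1$. Along these times,
$$\Psi(t)-\Psi(s)\ge-\|z_t\|_{L^2(s,t;L^2)}\to0.$$
So $\omega(t)\ge0$ as well. ∎
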